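\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{LC}{Lifting Conjecture}
\newtheorem*{STP}{Symmetry Type Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[Exact lifts]{Exact lifts of graphs and polytopes: their existence and their enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
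Poto\v cnik and Spiga conjectured that, under a mild assumption on a finite graph $\Gamma$, every subgroup of $\Aut(\Gamma)$ lifts to the \emph{full} automorphism group of some finite regular cover of $\Gamma$.

We prove this conjecture by adapting the strategy with which Costa determined the automorphism group of a random embedding of Archdeacon type. The covering group can be taken to be a $p$-group for any given prime $p$, and the number of non-isomorphic such covers with at most $m$ vertices is $m^{\Theta(\log m)}$.

We then solve the realization problem for symmetry type graphs: every finite connected premaniplex of rank $n\geq3$ is the symmetry type graph of $m^{\Theta(\log m)}$ abstract polytopes with at most $m$ flags. In particular, finite two-orbit polytopes of all $2^n-1$ types exist. We also obtain finite chiral extensions of every finite orientable regular polytope of rank at least $2$ whose group acts faithfully on its facets.
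\end{abstract}
\maketitle

\section{Introduction}
A \emph{cover} of a graph $\Gamma$ is a graph $Y$ with a surjective homomorphism $\pi:Y\to\Gamma$ that is bijective on the darts leaving each vertex. Here graphs are finite and connected, loops and parallel edges are allowed, and each edge consists of two opposite \emph{darts}. An automorphism $\tilde a$ of $Y$ is a \emph{lift} of $a\in\Aut(\Gamma)$ if $\pi\tilde a=a\pi$. The lifts of the identity form the \emph{deck group}. The cover is \emph{regular} if this group is transitive on each fibre, and it is a \emph{$p$-cover} if, in addition, this group is a $p$-group.

Lifting is a standard way of building large symmetric graphs from small ones, see \cite{GT,MNS}. Its drawback is that the cover may have more symmetry than intended.

\begin{defin}
Let $G\leq\Aut(\Gamma)$. A regular cover $Y$ of $\Gamma$ is \emph{$G$-exact} if:
\begin{itemize}
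\item[(a)] every element of $G$ lifts to $Y$,
\item[(b)] every automorphism of $Y$ is a lift of an element of $G$.
\end{itemize}
\end{defin}

\begin{ex}\label{bouquet}
Let $\Gamma$ consist of one vertex and two loops, so that $|\Aut(\Gamma)|=8$. The voltages $1,2\in\Z_5$ give the cover $K_5$. At most $40$ of its $120$ automorphisms are lifts, so this cover is not $G$-exact for any $G$. Moreover, the automorphism that reverses both loops lifts to every regular cover with abelian deck group. Hence none of these covers is exact for the trivial group.
\end{ex}

So there are two obstacles: an unwanted automorphism of $\Gamma$ may lift, and an automorphism of $Y$ may fail to preserve the fibres. Poto\v cnik and Spiga \cite{PS} removed the first one, using $p$-covers with $p$ odd, and conjectured that both can be removed together. We assume that the cycle rank $|E(\Gamma)|-|V(\Gamma)|+1$ is at least $2$, since otherwise every automorphism lifts to every cover.

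\begin{LC}[\cite{PS}]
If $\Aut(\Gamma)$ acts faithfully on $H_1(\Gamma;\Z)$, then $\Gamma$ has a $G$-exact cover for every $G\leq\Aut(\Gamma)$.
\end{LC}

Some arc-transitive cases are proved in \cite{PS}. For tetravalent half-arc-transitive graphs, see Spiga and Xia \cite{SX} and the determination of the vertex stabilizers by Zhou \cite{Z}. To our knowledge, the general case has remained open.

Unwanted symmetry is also a basic difficulty for abstract polytopes \cite{MS}, which we describe through their flags.

\begin{defin}\label{defpoly}
A \emph{premaniplex} of rank $n$ is a finite set $X$ with permutations $r_0,\dots,r_{n-1}$, acting on the right, which generate a transitive group and satisfy
\begin{equation}\label{string}
r_i^2=1,\qquad r_ir_j=r_jr_i\quad\text{for }|i-j|\geq2.
\end{equation}
It is a \emph{polytope}, and its elements are called \emph{flags}, if moreover:
\begin{itemize}
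\item[(a)] the permutations $r_i$ and $r_ir_j$, for $i\neq j$, have no fixed points,
\item[(b)] for all $i$ and $j$, two flags that lie in one orbit of $\langle r_0,\dots,r_j\rangle$ and in one orbit of $\langle r_i,\dots,r_{n-1}\rangle$ lie in one orbit of $\langle r_i,\dots,r_j\rangle$. The last group is trivial if $i>j$.
\end{itemize}
\end{defin}

By a theorem of Garza-Vargas and Hubard \cite{GH}, these are precisely the flag systems of the finite abstract $n$-polytopes. An automorphism of a polytope $\cP$ is a permutation of the flags that commutes with every $r_i$. The set of orbits $\cP/\Aut(\cP)$ is then a premaniplex, called the \emph{symmetry type graph} of $\cP$, see \cite{CDHT}.

\begin{ex}\label{twoorbit}
The \emph{regular} polytopes are those whose symmetry type graph has one element. There are $2^n-1$ premaniplexes of rank $n$ with two elements, one for each choice of the non-empty set of those $r_i$ that exchange them. When all the $r_i$ do so, the corresponding polytopes are called \emph{chiral}.
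\end{ex}

Whether every premaniplex of rank at least $3$ is the symmetry type graph of a polytope is among the problems collected by Cunningham and Pellicer \cite{CP}, see also \cite{HM}. Already the existence of chiral polytopes in all ranks was open for a long time, until Pellicer \cite{P10} proved it. Pellicer, Poto\v cnik and Toledo \cite{PPT} realized all the two-orbit types by maniplexes, that is, without condition (b). Moch\'an \cite{Mo} obtained polytopes for some of these types.

Our approach to both questions comes from Costa's work \cite{C} on embeddings of Archdeacon type. There, a skeleton is fixed so that every filling yields an embedding, with no zero-sum requirement. An extra automorphism is confined to a short list of candidates, and a random filling excludes all of them. Finally, the isomorphisms between the resulting embeddings are shown to be algebraic, which allows them to be counted. For an embedding, the list of candidates is supplied by the rotation at a vertex. A graph has no rotation, and our main task is to find a substitute. We do so by recovering the fibres of a cover from the flows that sum to zero along all its short closed walks.

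The covers we need are introduced in Section 2. In Section 3 we prove the Lifting Conjecture, using $p$-covers for an arbitrary prime $p$ (Theorem \ref{main}). In Section 4 we show that every premaniplex of rank at least $3$ is the symmetry type graph of a finite polytope, whose facets can to a large extent be prescribed (Theorems \ref{facets} and \ref{stg}). In Section 5 we prove that both problems have $m^{\Theta(\log m)}$ non-isomorphic solutions of size at most $m$.

\section{The Covers}
We recall some standard facts, see \cite{GT,MNS}. Let $\Gamma$ have cycle rank $r$. Its fundamental group $F$ is free of rank $r$. The regular covers of $\Gamma$ correspond to the normal subgroups $K$ of finite index in $F$. We write $\Gamma_K$ for the cover given by $K$; its deck group is $F/K$. The group $\Aut(\Gamma)$ acts on $F$ up to inner automorphisms, and hence it permutes the normal subgroups. An automorphism $a$ lifts to an isomorphism $\Gamma_K\to\Gamma_{K'}$ if and only if $a(K)=K'$.

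A \emph{flow} is a real function on the darts that takes opposite values on opposite darts and sums to zero over the darts leaving each vertex. The flows form a space of dimension $r$, and the integer flows form the lattice $H(\Gamma)=H_1(\Gamma;\Z)$. A closed walk defines an integer flow, which counts the net number of times it uses each dart. This gives the abelianization map $h:F\to H(\Gamma)$.

\begin{defin}
Given a normal subgroup $M$ of $F$ and a subgroup $\Lambda$ of $H(\Gamma)$, both of finite index, we set
\[K(M,\Lambda)=M\cap h^{-1}(\Lambda).\]
The cover given by $K(F,qH(\Gamma))$ is the \emph{homology cover modulo $q$}.
\end{defin}

Every $a\in\Aut(\Gamma)$ lifts to the homology cover. Conjugation by a lift of $a$ induces the natural action of $a$ on the deck group $H(\Gamma)/qH(\Gamma)$.

Given a prime $p$, we also use the characteristic subgroups
\begin{equation}\label{series}
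F_1=F,\qquad F_{j+1}=[F_j,F]F_j^{\,p}.
\end{equation}
Their indices are powers of $p$, and their intersection is trivial because free groups are residually finite $p$-groups.

Our covers are built in stages, as the following lemma allows.

\begin{lem}\label{compose}
Let $\Gamma'$ be a $p$-cover of $\Gamma$ to which all the elements of $G\leq\Aut(\Gamma)$ lift, and let $G'$ be the group of all their lifts. Then every $G'$-exact $p$-cover $Y$ of $\Gamma'$ is a $G$-exact $p$-cover of $\Gamma$.
\end{lem}
\begin{proof}
The deck group of $\Gamma'\to\Gamma$ lies in $G'$. The lifts of its elements to $Y$ form a $p$-group of deck transformations of $Y\to\Gamma$ that is transitive on each fibre. Conditions (a) and (b) follow because a lift of a lift is a lift.
\end{proof}

\begin{defin}
A graph is \emph{solid} if it is simple and $3$-edge-connected, and has minimum degree at least $3$.
\end{defin}

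For a simple graph of minimum degree at least $3$, being solid is equivalent to the following property:
\begin{equation}\label{avoid}
\text{for any two distinct edges $e,f$, some cycle contains $e$ but not $f$.}
\end{equation}

\begin{lem}\label{separate}
Let $\Gamma$ be solid. Then:
\begin{itemize}
\item[a)] for any two distinct darts $x,y$ there is a flow $\omega$ with $\omega(x)\neq\omega(y)$,
\item[b)] no non-identity automorphism acts on $H(\Gamma)\otimes\QQ$ as a scalar.
\end{itemize}
\end{lem}
\begin{proof}
For a), take the unit flow around a cycle through $x$. If $x$ and $y$ are not opposite, choose this cycle to avoid the edge of $y$.

For b), the scalar would be $\pm1$, so the automorphism would preserve the edge set of every cycle. By \eqref{avoid} it would then preserve every edge. Each vertex is the only common end of two suitable edges, so the automorphism is the identity.
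\end{proof}

The first part of the next proof is the classical argument on atoms of Mader and Watkins, see \cite[Section 3.3]{GR}.

\begin{lem}\label{solidcover}
Let $\Gamma$ have minimum degree at least $3$.
\begin{itemize}
\item[a)] For every prime $p$ there is a solid $p$-cover of $\Gamma$ to which all automorphisms lift.
\item[b)] If $\Gamma$ is solid, so is its homology cover modulo $q$, for every $q\geq2$.
\end{itemize}
\end{lem}
\begin{proof}
a) Let $\nu=|V(\Gamma)|$. For large $j$, the cover $Y=\Gamma_{F_j}$ has girth greater than $2\nu$, so it is simple. All automorphisms lift, since $F_j$ is characteristic.

Denote by $d(T)$ the number of darts going from a vertex set $T$ of $Y$ to its complement. Suppose that $Y$ has edge connectivity $\lambda\leq2$, and choose a smallest $T$ with $d(T)=\lambda$. Then $|T|\leq|V(Y)|/2$. If an image $T'$ of $T$ under the deck group meets $T$, then $T\cup T'\neq V(Y)$. The inequality
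\[d(T\cap T')+d(T\cup T')\leq d(T)+d(T')\]
then gives $d(T\cap T')=\lambda$, whence $T'=T$. The stabilizer of $T$ in the deck group acts freely on the $\lambda$ darts leaving $T$, so it has order at most $2$. Therefore $T$ meets each fibre in at most two vertices, and $|T|\leq2\nu$. It follows that $T$ induces a forest, and $d(T)\geq3|T|-2(|T|-1)\geq3$. This is a contradiction.

b) The cover is simple, so we check \eqref{avoid}. Let $e,f$ be distinct edges of the cover, lying over $\bar e,\bar f$. For a cycle $c$ through $\bar e$, let $\tilde c$ be the component of its preimage that contains $e$. This is a cycle. If $\bar e\neq\bar f$, we choose $c$ avoiding $\bar f$.

Otherwise $f$ is the translate of $e$ by a non-zero $z\in H(\Gamma)/qH(\Gamma)$, and $\tilde c$ contains $f$ only if $z\in\langle c\rangle$. Choose cycles $c,c'$ through $\bar e$ such that some edge of $c$ is not in $c'$. Evaluating at this edge shows that $\langle c\rangle\cap\langle c'\rangle=0$. Hence one of $\tilde c,\tilde c'$ avoids $f$.
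\end{proof}

\section{On the automorphisms of a cover}
We begin by restricting the possible automorphisms, and more generally the possible isomorphisms, of the covers defined above. The use of flows is inspired by the harmonic realizations of abelian covers of Kotani and Sunada \cite{KS}. The use of short closed walks as an invariant of a graph appears, for instance, in \cite{ST}.

\begin{prop}\label{descent}
Let $\Gamma$ be a solid graph with $\nu$ vertices, and let $S,t$ be positive integers with $t>8S^2\nu^2$. Let $\Lambda$ be a subgroup of finite index in $tH(\Gamma)$, and let $M,M'$ be normal subgroups of index at most $S$ in $F$. Then every graph isomorphism
\[\Gamma_{K(M,\Lambda)}\longrightarrow\Gamma_{K(M',\Lambda)}\]
is a lift of an automorphism of $\Gamma$.
\end{prop}
\begin{proof}
Set $L=8S^2\nu^2$. For any graph $Y$, let $\mathcal V(Y)$ be the space of the flows on $Y$ whose sum along every closed walk of length at most $L$ is zero. Set $K=K(M,\Lambda)$. We claim that $\mathcal V(\Gamma_K)$ consists exactly of the pullbacks of the flows on $\Gamma$.

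\smallskip
\textbf{STEP 1: every pullback lies in $\mathcal V(\Gamma_K)$.} The pullback of a flow is a flow. Consider a closed walk of length at most $L$ in $\Gamma_K$. Its projection defines an element of $h(K)\subseteq tH(\Gamma)$ whose values have modulus at most $L<t$. This element is therefore zero. So the projection uses each dart as often as its opposite, and every pullback sums to zero along the walk.

\smallskip
\textbf{STEP 2: $\dim\mathcal V(\Gamma_K)\leq r$.} Summation along closed walks associates with each flow on $\Gamma_K$ a homomorphism $K\to\RR$. This association is injective. Indeed, a flow that sums to zero along all closed walks is the gradient of a function on the vertices. Gradients are orthogonal to flows, so such a flow is zero.

A spanning tree of $\Gamma$ gives free generators $f_1,\dots,f_r$ of $F$, represented by closed walks of length at most $2\nu$. Let $s=|F:M|$, so that $f_i^s\in M$. A spanning tree of $\Gamma_M$ gives a finite generating set $\mathcal X$ of $M$, represented by closed walks of length at most $2s\nu$. For $x\in\mathcal X$, write $h(x)=\sum_ic_i(x)h(f_i)$. The integer $c_i(x)$ is the net number of times that $x$ uses the $i$-th edge outside the tree of $\Gamma$, so $\sum_i|c_i(x)|\leq2s\nu$.

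Now consider the elements
\begin{equation}\label{relators}
[x,x']\qquad\text{and}\qquad x^sf_1^{-sc_1(x)}\cdots f_r^{-sc_r(x)},\qquad\text{for }x,x'\in\mathcal X.
\end{equation}
They belong to $M\cap\ker h\subseteq K$. Their lengths are at most $8s\nu$ and $2s^2\nu+4s^2\nu^2$ respectively, and hence at most $L$. Let $R\leq K$ be their normal closure in $M$. Since $K$ is normal, the walks \eqref{relators} lift to closed walks at every vertex over the base point. Therefore the homomorphism associated with an element of $\mathcal V(\Gamma_K)$ vanishes on all their conjugates, and so on $R$.

The group $M/R$ is finitely generated and abelian, and the images of $f_1^s,\dots,f_r^s$ generate a subgroup of finite index. Thus $M/R$, and with it $K/R$, has torsion-free rank at most $r$. We obtain
\[\dim\mathcal V(\Gamma_K)\leq\dim\Hom(K/R,\RR)\leq r.\]
Since the pullbacks form a space of dimension $r$, the claim follows.

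\smallskip
\textbf{STEP 3: recovering the fibres.} By the claim and Lemma \ref{separate} a), two darts $x,y$ of $\Gamma_K$ lie over the same dart of $\Gamma$ if and only if $\omega(x)=\omega(y)$ for all $\omega\in\mathcal V(\Gamma_K)$. The same holds with $M'$ in place of $M$. As $\mathcal V(Y)$ depends only on the graph $Y$, an isomorphism between the two covers maps fibres of darts onto fibres of darts. It thus induces a permutation $a$ of the darts of $\Gamma$, which commutes with reversal. Two darts of $\Gamma$ have the same initial vertex if and only if they have lifts with the same initial vertex. So $a$ preserves this relation in both directions, and it is an automorphism.
\end{proof}

The candidates are now the finitely many elements of $\Aut(\Gamma)$. We exclude the unwanted ones by means of the lattice. From now on the prime $p$ is fixed.

\begin{defin}
A subgroup $\Lambda\leq H(\Gamma)$ \emph{marks} $G$ if its index is a power of $p$ and its stabilizer in $\Aut(\Gamma)$ is exactly $G$.
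\end{defin}

\begin{prop}\label{family}
Let $\Gamma$ be a solid graph with $\nu$ vertices, and let $\Lambda$ mark $G$. Let $S$ be a positive integer and let $t>8S^2\nu^2$ be a power of $p$. Consider the subgroups $K=K(M,t\Lambda)$, where $M$ is a $G$-invariant normal subgroup of $F$ whose index is a power of $p$ not exceeding $S$. Then:
\begin{itemize}
\item[a)] each $\Gamma_K$ is a $G$-exact $p$-cover of $\Gamma$,
\item[b)] distinct subgroups $K$ give non-isomorphic graphs.
\end{itemize}
\end{prop}
\begin{proof}
Each $K$ is $G$-invariant and has $p$-power index. So $\Gamma_K$ is a $p$-cover to which $G$ lifts. The index of $M$ divides $t$, whence $tH(\Gamma)\subseteq h(M)$ and $h(K)=t\Lambda$.

By Proposition \ref{descent}, an isomorphism $\Gamma_K\to\Gamma_{K'}$ between two of these covers is a lift of some $a\in\Aut(\Gamma)$. Then $a(K)=K'$, and applying $h$ gives $a(t\Lambda)=t\Lambda$. Hence $a\in G$ and $K'=K$. This proves both statements.
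\end{proof}

It remains to find a marking lattice. We will find one in the homology of a cover of $\Gamma$, starting from a random filling in the spirit of \cite{C}.

\begin{lem}\label{random}
Let $\Gamma$ be solid. Fill the $r$ edges outside a spanning tree with integers $z_1,\dots,z_r$, chosen independently and uniformly from $\{1,\dots,N\}$. Let $\zeta:H(\Gamma)\to\Z$ take the value $z_i$ on the $i$-th fundamental cycle. Then, with probability at least $1-2|\Aut(\Gamma)|/N$, the forms $\zeta$ and $\zeta\circ a$ are linearly independent for every non-identity $a\in\Aut(\Gamma)$.
\end{lem}
\begin{proof}
Fix $a\neq1$. By Lemma \ref{separate} b), some rational linear form is not an eigenvector of $a$. Hence some $2\times2$ minor of the matrix with rows $\zeta$ and $\zeta\circ a$ is a non-zero quadratic polynomial in $z_1,\dots,z_r$. By the Schwartz--Zippel lemma, it vanishes with probability at most $2/N$. We conclude by summing over $a$.
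\end{proof}

\begin{lem}\label{mark}
Let $\Gamma$ be solid and let $G\leq\Aut(\Gamma)$. Then there is a solid $p$-cover $\Gamma'$ of $\Gamma$, to which $G$ lifts, such that the group $G'$ of all the lifts of elements of $G$ is marked by a subgroup of $H(\Gamma')$.
\end{lem}
\begin{proof}
Take $N>2|\Aut(\Gamma)|$ and fix a form $\zeta$ with the property in Lemma \ref{random}. For each $a\neq1$, choose a non-zero $2\times2$ minor $\Delta_a$ of the matrix with rows $\zeta$ and $\zeta\circ a$. Let $q$ be a power of $p$ larger than $8|V(\Gamma)|^2$ and than every $|\Delta_a|$. Let $\Gamma'$ be the homology cover modulo $q$, with deck group $D=H(\Gamma)/qH(\Gamma)$. It is solid by Lemma \ref{solidcover} b). All its automorphisms are lifts, by Proposition \ref{descent} with $S=1$.

Let $B$ be the kernel of the map $D\to\Z_q$ induced by $\zeta$. Two homomorphisms into $\Z_q$ with the same kernel are multiples of each other. So $a(B)=B$ would imply that $q$ divides $\Delta_a$. Therefore
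\begin{equation}\label{free}
a(B)\neq B\qquad\text{for every non-identity }a\in\Aut(\Gamma).
\end{equation}

The cellular chain complex of $\Gamma'$ gives an exact sequence of $\QQ D$-modules
\[0\to H(\Gamma')\otimes\QQ\to(\QQ D)^{|E(\Gamma)|}\to(\QQ D)^{|V(\Gamma)|}\to\QQ\to0.\]
By Maschke's theorem we obtain Gasch\"utz's formula $H(\Gamma')\otimes\QQ\cong\QQ\oplus(\QQ D)^{r-1}$. For a subgroup $C\leq D$ with $D/C$ cyclic, let $U_C$ be the sum of the simple submodules of $H(\Gamma')\otimes\QQ$ on which $D$ acts with kernel exactly $C$. These subspaces are independent. They are non-zero, because $r\geq2$ and $\QQ D$ has a simple summand with kernel $C$. A lift of $a$ maps $U_C$ onto $U_{a(C)}$. Thus a lift of $a$ preserves
\[U=\bigoplus_{g\in G}U_{g(B)}\]
if and only if $a$ permutes the subgroups $g(B)$, $g\in G$. By \eqref{free}, this happens exactly when $a\in G$. Hence the stabilizer of $U$ in $\Aut(\Gamma')$ is $G'$.

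Finally, set $U_0=U\cap H(\Gamma')$ and $\Lambda_i=U_0+p^iH(\Gamma')$. These lattices are $G'$-invariant, and each $\Lambda_i$ has $p$-power index. As $U_0$ is a direct summand of $H(\Gamma')$, the $\Lambda_i$ decrease to $U_0$. Each $\alpha\in\Aut(\Gamma')\setminus G'$ maps some element of $U_0$ outside $U_0$, and hence outside $\Lambda_i$ for all large $i$. There are finitely many such $\alpha$, so $\Lambda_i$ marks $G'$ when $i$ is large.
\end{proof}

We now deal with vertices of small degree. Let $\Gamma$ have cycle rank at least $2$. Its \emph{core} is obtained by repeatedly deleting vertices of degree one. Its \emph{reduction} $\Gamma^*$ is obtained from the core by suppressing the vertices of degree two, and has minimum degree at least $3$.

\begin{defin}
A graph is \emph{admissible} if its cycle rank is at least $2$ and only the identity automorphism fixes every dart of its core.
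\end{defin}

An automorphism that fixes every dart of the core acts trivially on $H(\Gamma)$. So all the graphs in the Lifting Conjecture are admissible.

\begin{prop}\label{reduce}
Let $\Gamma$ be admissible and let $G\leq\Aut(\Gamma)$. Then there are a solid graph $\Gamma'$, a group $G'\leq\Aut(\Gamma')$ and a lattice marking $G'$ with the following property. Every $G'$-exact $p$-cover $Y$ of $\Gamma'$ is the reduction of a $G$-exact $p$-cover of $\Gamma$ that has at most $|V(\Gamma)|\,|V(Y)|$ vertices.
\end{prop}
\begin{proof}
By admissibility, $G$ acts faithfully on $\Gamma^*$. We apply Lemma \ref{solidcover} a) to $\Gamma^*$, and then Lemma \ref{mark} to the resulting cover and the lifted group. This gives $\Gamma'$, $G'$ and the lattice. By Lemma \ref{compose}, used twice, $Y$ is a $G$-exact $p$-cover of $\Gamma^*$.

The graphs $\Gamma$ and $\Gamma^*$ have the same fundamental group $F$, with the same outer action of $G$. So $Y=(\Gamma^*)_K=(\Gamma_K)^*$ for a $G$-invariant $K$, and $|F:K|\leq|V(Y)|$. The rooted trees attached to the core of $\Gamma_K$ are copies of those of $\Gamma$, and by admissibility they have no non-trivial automorphisms. Hence $\Aut(\Gamma_K)$ embeds in $\Aut(Y)$, which has order $|G|\,|F:K|$. The lifts of the elements of $G$ already provide this many automorphisms of $\Gamma_K$. Thus $\Gamma_K$ is $G$-exact.
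\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be an admissible graph, let $G\leq\Aut(\Gamma)$ and let $p$ be a prime. Then $\Gamma$ has infinitely many $G$-exact $p$-covers that are simple graphs. In particular, the Lifting Conjecture is true.
\end{thm}
\begin{proof}
Take $\Gamma'$ and $G'$ from Proposition \ref{reduce}, and apply Proposition \ref{family} to them with $S=1$ and arbitrarily large $t$. The resulting covers of $\Gamma$ are simple, because their reductions cover the simple graph $\Gamma'$.
\end{proof}

\begin{rem}
The condition on the core cannot be dropped. Suppose that a rooted tree attached to the core has a non-trivial automorphism. In a cover of degree at least $2$ we can apply it to a single copy of that tree, and the result is not a lift.
\end{rem}

In a $G$-exact cover, the stabilizer of a vertex projects isomorphically onto the corresponding stabilizer in $G$, with the same action on darts. So the local structure of any group of automorphisms of an admissible graph is also that of a full automorphism group. We record one instance.

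\begin{cor}
Let $T$ be any permutation group of degree $d\geq3$. Then there are infinitely many vertex-transitive simple graphs of valency $d$ in which the stabilizer of a vertex, in the full automorphism group, acts faithfully on the neighbours as $T$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to the graph of the $d$-cube and the group $G=\Z_2^d\rtimes T$.
\end{proof}

\section{The Symmetry Type Problem}
We now turn to the following question, see \cite{CP,HM}.

\begin{STP}
Given a premaniplex $X$ of rank $n\geq3$, is there a polytope whose symmetry type graph is $X$?
\end{STP}

The bound on $n$ is needed because all polytopes of smaller rank are regular.

Recall that a regular polytope of rank $k$ is the same thing as a finite group $A$ generated by distinct involutions $\rho_0,\dots,\rho_{k-1}$ that satisfy \eqref{string} and
\begin{equation}\label{inter}
\langle\rho_0,\dots,\rho_j\rangle\cap\langle\rho_i,\dots,\rho_{k-1}\rangle=\langle\rho_i,\dots,\rho_j\rangle\qquad\text{for all }i,j.
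\end{equation}
The flags are the elements of $A$, the map $r_i$ is right multiplication by $\rho_i$, and the automorphisms are the left multiplications. The \emph{facets} of any polytope of rank $k$ are the orbits of $\langle r_0,\dots,r_{k-2}\rangle$.

Our skeleton will be a regular polytope that covers $X$. We obtain it by combining Danzer's construction \cite{D} with the action on $X$. This is the method by which Monson and Schulte \cite{MoS} found finite regular covers of polytopes.

\begin{lem}\label{extend}
Let $\cQ$ be a regular polytope of rank $k\geq1$ with $f$ facets and group $A'=\langle\rho_0,\dots,\rho_{k-1}\rangle$. Let $X$ be a premaniplex of rank greater than $k$ on which $\rho_i\mapsto r_i$ defines an action of $A'$. Then there is a regular polytope $\cP$ of rank $k+1$, with group $A=\langle A',\rho_k\rangle$, such that:
\begin{itemize}
\item[a)] the action on $X$ extends to $A$ by $\rho_k\mapsto r_k$,
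\item[b)] $\cP$ has at least $2^f$ facets,
\item[c)] if $A'$ is faithful on the facets of $\cQ$, then $A$ is faithful on the facets of $\cP$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Omega=A'/\langle\rho_0,\dots,\rho_{k-2}\rangle$ be the set of facets of $\cQ$, and set $E=\Z_2^{\Omega}\rtimes A'$. Let $\delta\in\Z_2^\Omega$ be the indicator of the trivial coset. It commutes with $\rho_0,\dots,\rho_{k-2}$, and $E=\langle A',\delta\rangle$. We embed $A'$ in $E\times\Sym(X)$ by $\rho_i\mapsto(\rho_i,r_i)$, and we set $\rho_k=(\delta,r_k)$ and $A=\langle A',\rho_k\rangle$. The generators are distinct involutions satisfying \eqref{string}, and the second projection gives a).

The composition $\varepsilon:A\to E\to A'$ is the identity on $A'$ and sends $\rho_k$ to $1$. Let $j<k$, and let $x$ belong to both $\langle\rho_0,\dots,\rho_j\rangle$ and $\langle\rho_i,\dots,\rho_k\rangle$. Then
\[x=\varepsilon(x)\in\langle\rho_0,\dots,\rho_j\rangle\cap\langle\rho_i,\dots,\rho_{k-1}\rangle=\langle\rho_i,\dots,\rho_j\rangle.\]
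The case $j=k$ is trivial, so $A$ defines a regular polytope. It has $|A:A'|\geq|E:A'|=2^f$ facets.

The kernel of $A$ on these facets lies in $A'$. It maps isomorphically onto a normal subgroup of $E$ that meets $\Z_2^\Omega$ trivially. That subgroup centralizes $\Z_2^\Omega$, so it acts trivially on $\Omega$. This proves c).
\end{proof}

Now let $\cP$ be a regular polytope of rank $n\geq3$ with group $A$, and set
\[A'=\langle\rho_0,\dots,\rho_{n-2}\rangle,\qquad A''=\langle\rho_0,\dots,\rho_{n-3}\rangle.\]
The \emph{facet graph} $\Gamma$ of $\cP$ has the cosets $gA'$ as vertices and the cosets $gA''$ as darts. The dart $gA''$ starts at $gA'$, and its opposite is $g\rho_{n-1}A''$. This is well defined, because $\rho_{n-1}$ centralizes $A''$ and does not belong to it. The graph $\Gamma$ is connected and has valency $|A':A''|$.

\begin{defin}
Given a cover $Y$ of $\Gamma$, let $\cP_Y$ be the set of the pairs $(g,y)$, where $g\in A$ and $y$ is a vertex of $Y$ over $gA'$. We set
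\[(g,y)r_i=\begin{cases}(g\rho_i,y)&\text{if }i\leq n-2,\\ (g\rho_{n-1},y')&\text{if }i=n-1,\end{cases}\]
where $y'$ is the end of the dart that starts at $y$ and lies over $gA''$.
\end{defin}

As with the fillings in \cite{C}, no condition on $Y$ is needed for the lift to be of the right kind.

\begin{prop}\label{polytopal}
For every cover $Y$ of $\Gamma$, the set $\cP_Y$ is a polytope with $|A'|\,|V(Y)|$ flags, whose facets are isomorphic to those of $\cP$. Every isomorphism $\cP_Y\to\cP_{Y'}$ induces a graph isomorphism $Y\to Y'$.
\end{prop}
\begin{proof}
The $r_i$ are involutions. For $i\leq n-3$ we have $g\rho_iA''=gA''$, so $r_i$ commutes with $r_{n-1}$. The other relations \eqref{string} are clear. The orbits of $\langle r_0,\dots,r_{n-2}\rangle$ are the sets $gA'\times\{y\}$. They are copies of the facets of $\cP$, and they correspond to the vertices of $Y$. In the same way, the orbits of $\langle r_0,\dots,r_{n-3}\rangle$ correspond to the darts of $Y$, and $r_{n-1}$ induces the reversal of darts. This gives the transitivity, the number of flags and the last statement.

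Condition (a) of Definition \ref{defpoly} is inherited from $\cP$, and condition (b) is trivial for $j=n-1$. So let $j\leq n-2$, and let two flags satisfy the hypothesis of (b). Since $r_0,\dots,r_j$ do not change the second coordinate, these flags have the form $(g,y)$ and $(g',y)$. By \eqref{inter}, $g^{-1}g'$ is a word in $\rho_i,\dots,\rho_j$. The same word in $r_i,\dots,r_j$ maps $(g,y)$ to $(g',y)$.
\end{proof}

\begin{thm}\label{facets}
Let $X$ be a premaniplex of rank $n\geq3$. Let $\cQ$ be a regular polytope of rank $n-1$, with at least three facets and with group $A'$. Assume that:
\begin{itemize}
\item[a)] $\rho_i\mapsto r_i$, for $i\leq n-2$, defines an action of $A'$ on $X$,
\item[b)] the subgroup $Z$ of the elements of $A'$ that fix every facet of $\cQ$ acts trivially on $X$.
\end{itemize}
Then there are infinitely many finite polytopes with symmetry type graph $X$ and all facets isomorphic to $\cQ$.
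\end{thm}
\begin{proof}
Let $\cP$ and $A$ be given by Lemma \ref{extend}. Let $G\leq A$ be the stabilizer of an element of $X$, so that $X$ is isomorphic to the premaniplex of the cosets $Gg$. The facet graph $\Gamma$ of $\cP$ has valency at least $3$, and hence it is admissible.

The group $A$ acts on $\Gamma$ by left multiplication. The kernel is a normal subgroup of $A$ contained in $A''$. It therefore lies in $Z$, and by b) it lies in $G$. Let $\bar G$ be the image of $G$ in $\Aut(\Gamma)$, and let $Y$ be a $\bar G$-exact cover of $\Gamma$. By Theorem \ref{main} there are infinitely many of these. By Proposition \ref{polytopal}, it suffices to show that $\cP_Y$ has symmetry type graph $X$.

Let $a\in G$, and let $\tilde a$ be any lift to $Y$ of its action on $\Gamma$. Then $(g,y)\mapsto(ag,\tilde a(y))$ is an automorphism of $\cP_Y$. Since the cover is regular, the flags $(g,y)$ and $(g',y')$ lie in the same orbit whenever $Gg=Gg'$.

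Conversely, let $\varphi\in\Aut(\cP_Y)$ map $(g_0,y_0)$ to $(g_1,y_1)$, and set $a=g_1g_0^{-1}$. The map $\varphi$ commutes with the $r_i$, and these generate a transitive group. Hence the first coordinate of $\varphi(g,y)$ is $ag$ for every flag $(g,y)$. So the automorphism of $Y$ induced by $\varphi$ is a lift of the action of $a$ on $\Gamma$. By exactness, this action belongs to $\bar G$. Since $G$ contains the kernel, we get $a\in G$, that is, $Gg_0=Gg_1$.

Thus $(g,y)\mapsto Gg$ induces an isomorphism from $\cP_Y/\Aut(\cP_Y)$ onto $X$.
\end{proof}

\begin{rem}
Since $\cP$ is regular, this proof only uses that $\bar G$ is the largest group that lifts to $Y$. So, for existence alone, the theorem of \cite{PS} could replace Theorem \ref{main}.
\end{rem}

\begin{thm}\label{stg}
Every premaniplex $X$ of rank $n\geq3$ is the symmetry type graph of infinitely many finite polytopes. In particular, there are finite two-orbit polytopes of each of the $2^n-1$ types.
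\end{thm}
\begin{proof}
The polytope of rank $1$ has group $\langle\rho_0\rangle\cong\Z_2$. This group is faithful on the two facets, and it acts on $X$ by $\rho_0\mapsto r_0$. We apply Lemma \ref{extend} $n-2$ times. The result is a regular polytope $\cQ$ of rank $n-1$, with at least four facets, which satisfies a) of Theorem \ref{facets} and has $Z=1$.
\end{proof}

Theorem \ref{facets} also bears on the question of which regular polytopes are the facets of a chiral polytope, see \cite{P12}. Simplices are treated in \cite{CHO} and families of toroids in \cite{MT}, while Cunningham \cite{Cu} showed that certain flat polytopes never occur. Recall that a regular polytope is \emph{orientable} if $\rho_i\mapsto-1$ defines a homomorphism of its group. The elements of the kernel are then said to \emph{preserve the orientation}. Taking for $X$ the chiral type of Example \ref{twoorbit}, we obtain the following.

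\begin{cor}\label{chiral}
Let $\cQ$ be a finite orientable regular polytope of rank at least $2$. Assume that every automorphism fixing all the facets of $\cQ$ preserves the orientation. Then $\cQ$ is the facet of infinitely many finite chiral polytopes.
\end{cor}
\begin{proof}
The assumptions are conditions a) and b) of Theorem \ref{facets}. Moreover $\cQ$ has at least three facets, since otherwise $\rho_0$ would fix all of them.
\end{proof}

\begin{ex}
Corollary \ref{chiral} applies to every finite orientable regular polytope of rank at least $2$ whose face poset is a lattice, because each face is then determined by the facets containing it. This includes all the regular convex polytopes of dimension at least $2$.
\end{ex}

\section{Non-isomorphic lifts}
In this section we count the solutions of the two problems. All the implied constants may depend on the data $\Gamma$, $G$, $p$ and $X$. The upper bounds come from the following result.

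\begin{thm}[Lubotzky \cite{L}]\label{upper}
A finitely generated group has at most $m^{O(\log m)}$ normal subgroups of index at most $m$.
\end{thm}

For the lower bounds we vary the subgroup $M$ of Proposition \ref{family} inside one layer of the series \eqref{series}. This way of producing many normal subgroups goes back to Mann \cite{Ma}. Poto\v cnik, Spiga and Verret \cite{PSV} obtained the growth $m^{\Theta(\log m)}$ for several classes of vertex-transitive graphs by counting normal subgroups. What we add is that exactness can be imposed at a cost that is only polynomial in the index of $M$.

We need the classical dimension formula for the layers of \eqref{series}, see \cite{BK}. If $F$ is free of rank $r\geq2$, then $F_j/F_{j+1}$ is an $\FF_p$-space of dimension
\[d_j=\sum_{i=1}^j\frac1i\sum_{k\mid i}\mu(k)\,r^{i/k},\]
where $\mu$ is the M\"obius function. Setting $e_j=d_1+\dots+d_j$, we therefore have
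\begin{equation}\label{growth}
|F:F_{j+1}|=p^{e_j},\qquad d_j=\Theta(r^j/j),\qquad e_j=\Theta(r^j/j).
\end{equation}

\begin{lem}\label{modules}
Let $G$ be a finite group and let $V$ be an $\FF_pG$-module of dimension $d$. Then $V$ has at least $p^{\lfloor d^2/(4|G|^4)\rfloor}$ submodules.
\end{lem}
\begin{proof}
Write the socle of $V$ as a direct sum of $\ell$ simple modules. The regular module $\FF_pG$ is injective and contains every simple module. So an embedding of the socle in $(\FF_pG)^\ell$ extends to an embedding of $V$, and $\ell\geq d/|G|$. There are at most $|G|$ isomorphism types of simple modules. Hence one of them, say $T$, occurs $u\geq d/|G|^2$ times in the socle. Distinct subspaces $U\leq\FF_p^u$ give distinct submodules $T\otimes U$ of $T\otimes\FF_p^u$, and there are at least $p^{\lfloor u^2/4\rfloor}$ such subspaces.
\end{proof}

\begin{thm}\label{countgraphs}
Let $\Gamma$ be an admissible graph, let $G\leq\Aut(\Gamma)$ and let $p$ be a prime. Then the number of non-isomorphic graphs with at most $m$ vertices that are $G$-exact $p$-covers of $\Gamma$ is $m^{\Theta(\log m)}$.
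\end{thm}
\begin{proof}
The upper bound follows from Theorem \ref{upper}. For the lower bound, note that graphs with non-isomorphic reductions are non-isomorphic. By Proposition \ref{reduce}, we may therefore assume that $\Gamma$ is solid, with $\nu$ vertices, and that a lattice $\Lambda$ marks $G$.

Given $j$, set $S=p^{e_j}$ and let $t$ be the least power of $p$ that exceeds $8S^2\nu^2$. Inner automorphisms of $F$ act trivially on $F_j/F_{j+1}$, so this space is an $\FF_pG$-module. By Lemma \ref{modules} and \eqref{growth}, there are $p^{\Omega(e_j^2)}$ normal $G$-invariant subgroups $M$ of $F$ with $F_{j+1}\leq M\leq F_j$. For each of them, the subgroup $K=K(M,t\Lambda)$ satisfies
\[|F:K|\leq S\,t^r\,|H(\Gamma):\Lambda|\leq c\,p^{(2r+1)e_j},\]
where $c$ does not depend on $j$.

The group $M/K$ embeds in $H(\Gamma)/t\Lambda$, so it is generated by $r$ elements of $F/K$. Hence a given $K$ arises from at most $|F:K|^r=p^{O(e_j)}$ subgroups $M$, and we still have $p^{\Omega(e_j^2)}$ distinct subgroups $K$. By Proposition \ref{family}, they give pairwise non-isomorphic $G$-exact $p$-covers.

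Finally, for large $m$, choose the largest $j$ such that $\nu c\,p^{(2r+1)e_j}\leq m$. By \eqref{growth} we have $e_j=\Theta(\log m)$, and so $p^{\Omega(e_j^2)}=m^{\Omega(\log m)}$.
\end{proof}

\begin{thm}
Let $X$ be a premaniplex of rank $n\geq3$. Then the number of non-isomorphic polytopes with at most $m$ flags and symmetry type graph $X$ is $m^{\Theta(\log m)}$. The same holds, with constants depending also on $\cQ$, if the facets are required to be isomorphic to a fixed polytope $\cQ$ as in Theorem \ref{facets}.
\end{thm}
\begin{proof}
For the lower bound, we use the covers of Theorem \ref{countgraphs} in the proofs of Theorems \ref{facets} and \ref{stg}. By Proposition \ref{polytopal}, non-isomorphic graphs $Y$ give non-isomorphic polytopes $\cP_Y$, each with $|A'|\,|V(Y)|$ flags.

For the upper bound, let $W$ be the group presented by \eqref{string}, and let $W_x$ be the stabilizer of an element $x\in X$. It has finite index in $W$, so it is finitely generated. A polytope with symmetry type graph $X$ is determined by the stabilizer in $W$ of a flag lying over $x$. The flags over $x$ form one orbit of $W_x$. They also form one orbit of the automorphism group, so they all have the same stabilizer. This stabilizer is therefore normal in $W_x$, and its index is at most $m$. The bound now follows from Theorem \ref{upper}.
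\end{proof}

\end{document}
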